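\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf HUA EQUATIONS AND POISSON INTEGRALS\\ ON QUANTUM MATRIX BALLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\PH}{\widehat{\mathcal{P}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}[\Sigma]_q}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\maketitle

{\small We prove that a function on the quantum ball of $m\times n$ matrices
satisfies the quantum Hua equations if and only if it is the Poisson integral of a
distribution on the Shilov boundary. Previously the equations were known only to
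be necessary, and only for square matrices. The theorem holds for all $m\le n$ and
$0<q<1$, and extends to Hua equations with a spectral parameter. We also show that
the solutions which are bounded in the Fock representation are exactly the Poisson
integrals of bounded functions, and we describe the positive solutions.}

\section{Introduction}

The subject of this paper is a boundary value problem on the quantum matrix ball,
whose polynomial algebra is $\mathrm{Pol}(\mathrm{Mat}_{m,n})_q$, $0<q<1$,
$1\le m\le n$. We determine the image of the Poisson integral over the Shilov
boundary of this ball.

Let us recall the classical situation. L.-K. Hua \cite{H} found a system of second
order equations satisfied by the Poisson integrals on a matrix ball. K.~Johnson
and A.~Kor\'anyi \cite{JK} proved that, on a bounded symmetric domain of tube
type, such a system characterizes the Poisson integrals of hyperfunctions. Domains
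not of tube type, in particular rectangular matrices, were treated by N.~Berline
and M.~Vergne \cite{BV}. A spectral parameter was introduced by N.~Shimeno
\cite{Sh} and by K.~Koufany and G.~Zhang \cite{KZ}.

Quantum bounded symmetric domains were defined in \cite{SV}. L.~Vaksman \cite{V}
introduced the Shilov boundary and the Cauchy--Szeg\H{o} kernel of the quantum
matrix ball, and the maximum principle was proved in \cite{BGT}. The work closest
to ours is that of O.~Bershtein and S.~Sinel'shchikov \cite{BS}. For $m=n$ they
constructed the quantum Poisson integral, found a $q$-analogue of the Hua
equations, and proved that Poisson integrals satisfy them. The converse, which is
the content of the Johnson--Kor\'anyi theorem, was left open. As far as we know,
it has not been proved for any $m\ge2$.

We prove the converse for all $m\le n$ (theorem \ref{main}). In the square case
one of the two families of equations in \cite{BS} already suffices. We also
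describe the bounded and the positive solutions (theorem \ref{bounded}), and
obtain a $q$-analogue of the theorems of Shimeno and Koufany--Zhang for matrix
balls (theorem \ref{lambda}).

The proof turns the equations into algebraic relations. Let $y$ be the
$q$-analogue of $\det(1-\mathbf Z\mathbf Z^*)$. The Taylor coefficients at the
origin span a $U_q\mathfrak{sl}_{m+n}$-module, which we identify with the ideal
generated by $y^n$. This is an algebraic form of the familiar relation between
functions on a symmetric domain and the tensor product of a holomorphic and an
antiholomorphic representation \cite{Re}. Under this identification the Hua
equations become the entries of $(1-\mathbf Z\mathbf Z^*)y^n$. We show that they
generate the same subspace under the action of $U_q\mathfrak{sl}_{m+n}$ as under
multiplication. It remains to see that $\mathbf Z\mathbf Z^*=1$ is a complete list
of relations for the Shilov boundary. Here we use the faithfulness of the Fock
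representation, proved by D.~Shklyarov, S.~Sinel'shchikov and L.~Vaksman
\cite{SSV}, and their way of finding a vacuum vector from a quasi-commuting
element.

The results are stated in section \ref{smr}. Sections \ref{aux}--\ref{verma}
prepare the proof of theorems \ref{main} and \ref{lambda}, which is given in
section \ref{proof}. Bounded and positive solutions are treated in section
\ref{fock}.

\section{Statement of the main results}\label{smr}

The ground field is $\CC$. We fix $q\in(0,1)$ and $1\le m\le n$, and put $N=m+n$
and
$$[\lambda]=\frac{1-q^{2\lambda}}{1-q^2},\qquad\lambda\in\CC.$$
The facts about the quantum ball recalled below are proved in \cite{SSV}.

The $*$-algebra $\PP=\mathrm{Pol}(\mathrm{Mat}_{m,n})_q$ has generators
$z_a^\alpha$, where $\alpha=1,\dots,m$ numbers the rows and $a=1,\dots,n$ the
columns. The relations are
\begin{align}
&z_a^\alpha z_b^\beta=qz_b^\beta z_a^\alpha,
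 &&a=b,\ \alpha<\beta\quad\text{or}\quad a<b,\ \alpha=\beta,\label{z1}\\
&z_a^\alpha z_b^\beta=z_b^\beta z_a^\alpha,&&\alpha<\beta,\ a>b,\label{z2}\\
&z_a^\alpha z_b^\beta=z_b^\beta z_a^\alpha+(q-q^{-1})z_a^\beta z_b^\alpha,
 &&\alpha<\beta,\ a<b,\label{z3}
\end{align}
\begin{equation}\label{z4}
(z_b^\beta)^*z_a^\alpha=q^2\sum_{a',b',\alpha',\beta'}
R_{ba}^{b'a'}R_{\beta\alpha}^{\beta'\alpha'}z_{a'}^{\alpha'}(z_{b'}^{\beta'})^*
+(1-q^2)\delta_{ab}\delta_{\alpha\beta}.
\end{equation}
The non-zero coefficients are $R_{ij}^{ij}=q^{-1}$ for $i\ne j$, $R_{jj}^{jj}=1$,
and $R_{jj}^{ll}=1-q^{-2}$ for $l>j$. We abbreviate $z=z_n^m$.

Let $\PP_+$ be the subalgebra generated by the $z_a^\alpha$, and $\PP_-=\PP_+^*$.
Multiplication $\PP_+\otimes\PP_-\to\PP$ is bijective. Thus
$\PP=\bigoplus_{k,l\ge0}\PP_{k,l}$, where $\PP_{k,l}$ is spanned by the products
$fg^*$ with $f,g\in\PP_+$ homogeneous of degrees $k,l$. The elements of
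$\PP_{k,l}$ are said to have degree $k-l$. Let $\omega$ denote the constant term.
The Fock space $\HH=\bigoplus_k\HH_k$ is $\PP_+$ with the positive definite form
$(f,g)=\omega(g^*f)$. The algebra $\PP$ acts on it faithfully and by bounded
operators, with $(z_a^\alpha)^*1=0$.

Let $U=U_q\mathfrak{sl}_N$, with generators $E_i,F_i,K_i^{\pm1}$, antipode $S$, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad\Delta K_i=K_i\otimes K_i.$$
The Hopf subalgebra $\Uk$ is generated by all the generators except $E_n,F_n$. It
contains $U_q\mathfrak{sl}_n$, which corresponds to $i<n$. The algebra $\PP$ is a
$U$-module algebra; the action is recalled in section \ref{aux}. The subalgebras
$\PP_\pm$ are $U$-submodules, and the $\PP_{k,l}$ are $\Uk$-submodules. The action
of $U_q\mathfrak{sl}_n$ and the degree together give an action of
$U_q\mathfrak{gl}_n$.

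By a {\sl function on the quantum ball} we mean an element of the $U$-module of
formal series
$$\PH=\prod_{k,l\ge0}\PP_{k,l}.$$
A series $u$ defines a sesquilinear form $(uf,g)$ on $\HH$. Every sesquilinear
form arises from exactly one series, because
$\PP_{k,l}\to\mathrm{Hom}(\HH_l,\HH_k)$ is bijective. We call $u$ bounded or
positive if its form is.

Let $u_{ab}^{\alpha\beta}$ be the coefficient of $z_a^\alpha(z_b^\beta)^*$ in $u$,
and put
$$H^{\alpha\beta}(u)=\sum_{a=1}^nq^{2a-2}u_{aa}^{\alpha\beta}.$$

{\sc Definition.} The {\sl quantum Hua equations} are
\begin{equation}\label{hua}
H^{\alpha\beta}(\xi u)=0,\qquad\xi\in U,\quad\alpha,\beta=1,\dots,m.
\end{equation}
For $m=n$ this is one of the two families of equations of \cite{BS}. In the other
family one sums over the upper indices.

\medskip

Turn to the boundary. Let $\CC[U_n]_q$ be the Hopf $*$-algebra of the quantum
unitary group, $(v_{ij})$ its unitary matrix of generators, and $\nu$ its faithful
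Haar state \cite{NYM}. There is a $U_q\mathfrak{gl}_n$-equivariant
$*$-homomorphism
$$\rho:\PP\to\CC[U_n]_q,\qquad\rho(z_a^\alpha)=q^{\alpha-m}v_{n-m+\alpha,\,a}.$$
For $m=n$ see \cite{V,BGT}. The general case follows by restriction, since the
last $m$ rows of $\mathrm{Pol}(\mathrm{Mat}_{n,n})_q$ satisfy
(\ref{z1})--(\ref{z4}). The image $\CS=\rho(\PP)$ is the algebra of polynomials on
the Shilov boundary $\Sigma$, a quantum Stiefel manifold \cite{PV}. Put
$$r^{\alpha\beta}=\delta_{\alpha\beta}-q^{2m-\alpha-\beta}\sum_{a=1}^n
z_a^\alpha(z_a^\beta)^*,\qquad\rr=\mathrm{span}\{r^{\alpha\beta}\},\qquad
J=\PP_+\rr\,\PP_-.$$
Here and below a product of subspaces means the linear span of products.

\begin{proposition}\label{ideal}
$\mathrm{Ker}\,\rho=J$, and $J$ is a $U$-submodule of $\PP$. In particular, $\CS$
is a $U$-module algebra.
\end{proposition}

{\bf Proof.} See corollary \ref{Jstable} and section \ref{shilov}. \fin

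A {\sl distribution} on $\Sigma$ is a linear functional on $\CS$. The space $\CS'$
of distributions carries the topology of pointwise convergence, and $\PH$ carries
the product topology. The map $\varphi\mapsto\nu(\varphi\,\cdot\,)$ embeds $\CS$
in $\CS'$ as a dense subspace.

\begin{proposition}\label{poisson}
There is a unique morphism of $U$-modules $P:\CS\to\PH$ with $P1=1$. It extends by
continuity to $\CS'$.
\end{proposition}

{\bf Proof.} See section \ref{proof}. \fin

The operator $P$ is the {\sl Poisson integral}. By uniqueness, for $m=n$ it is the
operator of \cite{BS}. An explicit formula is given in lemma \ref{kernel}.

\begin{theorem}\label{main}
The Poisson integral is a bijection of $\CS'$ onto the space of solutions
$u\in\PH$ of the quantum Hua equations (\ref{hua}).
\end{theorem}

{\bf Proof.} See section \ref{proof}. \fin

Let $L^2$ be the GNS space of $\nu$, and $L^\infty(\Sigma)_q$ the weak closure of
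$\CS$ in $B(L^2)$. It is embedded in $\CS'$ by the same formula
$\varphi\mapsto\nu(\varphi\,\cdot\,)$.

\begin{theorem}\label{bounded}\hfill\\
i) $P$ maps $L^\infty(\Sigma)_q$ completely isometrically onto the space of
bounded solutions of (\ref{hua}).\\
ii) A solution $P\psi$ is positive if and only if $\psi$ is a limit in $\CS'$ of
non-negative elements of $\CS$.
\end{theorem}

{\bf Proof.} See section \ref{fock}. \fin

Finally we introduce a spectral parameter. The element $y\in\PP$ is
$\Uk$-invariant and satisfies $\omega(y)=1$ and $yz_a^\alpha=q^2z_a^\alpha y$. We
shall see in section \ref{aux} that for $\xi\in U$ and $\lambda\in\mathbb Z_+$
$$S(\xi)y^\lambda=p_\xi(\lambda)\,y^\lambda,$$
where $p_\xi(\lambda)$ is a Laurent polynomial in $q^\lambda$ with coefficients in
$\PP$. For $\lambda\in\CC$ and $\psi\in\CS'$ there is a unique series
$P_\lambda\psi\in\PH$ such that
\begin{equation}\label{Plambda}
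\omega(\xi P_\lambda\psi)=\psi\bigl(\rho(p_\xi(\lambda))\bigr),\qquad\xi\in U
\end{equation}
(see section \ref{proof}). In the classical case this formula describes the
integral operator with kernel
$\det(1-\mathbf Z\mathbf Z^*)^\lambda|\det(1-\mathbf Z\zeta^*)|^{-2\lambda}$. We
call $\lambda$ {\sl regular} if
$$q^{2\lambda}\ne q^{2l}\quad\text{for every integer }l\le m-1.$$

\begin{theorem}\label{lambda}
For regular $\lambda$, the operator $P_\lambda$ is a bijection of $\CS'$ onto the
space of solutions $u\in\PH$ of the system
\begin{equation}\label{hualambda}
H^{\alpha\beta}(\xi u)+[\lambda][n-\lambda]\,\delta_{\alpha\beta}\,\omega(\xi u)=0,
\qquad\xi\in U,\quad\alpha,\beta=1,\dots,m.
\end{equation}
\end{theorem}

{\bf Proof.} See section \ref{proof}, where it is also shown that $P_n=P$. \fin

\section{An auxiliary algebra and the modules \boldmath$\PP y^\lambda$}\label{aux}

We use the following realization of $\PP$ from \cite{SSV}. The algebra $\PP$ is a
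$U$-module $*$-subalgebra of a localization $\mathcal A$ of $\CC[SL_N]_q$, equipped
with a suitable involution. The generators $t_{jk}$ of $\CC[SL_N]_q$ satisfy
$$E_it_{jk}=q^{-1/2}\delta_{k,i+1}t_{ji},\qquad
F_it_{jk}=q^{1/2}\delta_{ki}t_{j,i+1},\qquad
K_it_{jk}=q^{\delta_{ki}-\delta_{k,i+1}}t_{jk}.$$
For $f\in\mathcal A$ one has
\begin{equation}\label{star}
E_i(f^*)=\pm q^{-2}(F_if)^*,\qquad F_i(f^*)=\pm q^2(E_if)^*,\qquad
K_i(f^*)=(K_i^{-1}f)^*,
\end{equation}
with the plus sign for $i=n$ and the minus sign otherwise.

Write the first $m$ rows of $(t_{jk})$ as $(\mathbf T_1,\mathbf T_2)$, with
$\mathbf T_2$ of size $m\times m$. The quantum determinant $t$ of $\mathbf T_2$ is
invertible in $\mathcal A$, so there is an inverse matrix
$\mathbf w=\mathbf T_2^{-1}$. Let $\mathbf Z$ be the matrix with entries
$\mathbf Z_{\alpha a}=(-q)^{\alpha-1}z_a^{m+1-\alpha}$. Then
\begin{equation}\label{real}
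\mathbf Z=\mathbf w\mathbf T_1,\qquad
1-\mathbf Z\mathbf Z^*=\mathbf w\mathbf w^*,\qquad y=(tt^*)^{-1}.
\end{equation}
Moreover $tt^*=t^*t$, and $pt=q^ktp$, $pt^*=q^kt^*p$ for $p\in\PP$ of degree $k$.
The entries of $1-\mathbf Z\mathbf Z^*$ are the $r^{\alpha\beta}$ up to sign and
order, and the upper left entry is $r^{mm}$. We shall also need the formulae
\begin{equation}\label{act}
\begin{gathered}
F_nz_a^\alpha=q^{1/2}\delta_{an}\delta_{\alpha m},\qquad K_nz=q^2z,\\
E_iz_{i+1}^\alpha=q^{-1/2}z_i^\alpha,\qquad F_iz_i^\alpha=q^{1/2}z_{i+1}^\alpha,
\qquad K_iz_{i+1}^\alpha=q^{-1}z_{i+1}^\alpha\qquad(i<n).
\end{gathered}
\end{equation}
Weights are written in the standard basis $\epsilon_1,\dots,\epsilon_N$. Thus
$t_{jk}$ has weight $\epsilon_k$, and $z_a^\alpha$ has weight
$\epsilon_a-\epsilon_{N+1-\alpha}$.

\begin{lemma}\label{tw}\hfill\\
i) The element $t$ has weight $\epsilon_{n+1}+\dots+\epsilon_N$. It is annihilated
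by all $F_i$ and by the $E_i$ with $i\ne n$. For $\lambda\in\mathbb Z_+$
\begin{equation}\label{Et}
E_nt^{-\lambda}=-q^{1/2}[\lambda]\,z\,t^{-\lambda}.
\end{equation}
ii) For $\xi\in U$ one has $\xi\mathbf w=\mathbf c\,\mathbf w$ with some matrix
$\mathbf c$ over $\PP_+$. The rows of $\mathbf w$ are annihilated by $F_n$ and span
a simple $\Uk$-module, on which $U_q\mathfrak{sl}_n$ acts trivially. The first row
is its lowest weight vector, of weight $-\epsilon_{n+1}$.
\end{lemma}

{\bf Proof.} i) The first two assertions are the standard formulae for the action
on quantum minors. These formulae and (\ref{real}) also give $E_nt=q^{-1/2}tz$.
Hence $E_nt^{-1}=-q^{1/2}zt^{-1}$, and (\ref{Et}) follows by induction from
$K_nt^{-1}=qt^{-1}$ and $t^{-1}z=qzt^{-1}$.

ii) The algebra $U$ acts on
$(\mathbf T_1,\mathbf T_2)=\mathbf T_2(\mathbf Z,1)$ by right multiplication by
scalar matrices. So $\xi\mathbf T_2=\mathbf T_2\mathbf c_\xi$, with
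$\mathbf c_\xi$ a matrix over $\PP_+$. Here $\mathbf c_{F_n}=0$, and on $\Uk$ the
map $\xi\mapsto\mathbf c_\xi$ is the $m$-dimensional vector representation.
Applying the generators to $\mathbf T_2\mathbf w=1$, we get
$$K_i\mathbf w=\mathbf c_{K_i}^{-1}\mathbf w,\qquad
E_i\mathbf w=-\mathbf c_{K_i}^{-1}\mathbf c_{E_i}\mathbf w,\qquad
F_i\mathbf w=-\mathbf c_{F_i}\mathbf c_{K_i}\mathbf w.$$
All the assertions follow. \fin

For $\lambda\in\mathbb Z_+$ put
$$L^0_\lambda=\PP_+t^{-\lambda},\qquad
L^1_\lambda=\{(f_1,\dots,f_m)\,t^{-\lambda}\mathbf w\mid f_1,\dots,f_m\in\PP_+\}.$$
By lemma \ref{tw} these are $U$-submodules of $\mathcal A$ and of the space of rows
$\mathcal A^m$. As vector spaces they are $\PP_+$ and $\PP_+^m$. Let
$\overline L{}^\delta_\lambda$, $\delta=0,1$, consist of the adjoints of the
elements of $L^\delta_\lambda$; by (\ref{star}) it is a $U$-module too.
Multiplication, of a row by a column if $\delta=1$, gives morphisms of $U$-modules
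\begin{equation}\label{mult}
L^0_\lambda\otimes\overline L{}^0_\lambda\longrightarrow\PP y^\lambda,\qquad
L^1_\lambda\otimes\overline L{}^1_\lambda\longrightarrow Jy^\lambda\subset\PP y^\lambda.
\end{equation}
By (\ref{real}), the first one is bijective and the second one is onto.

Identify the modules in (\ref{mult}) with the fixed vector spaces $\PP_\pm$,
$\PP_\pm^m$ and $\PP$. Then the actions of $U$ and both morphisms depend on
$\lambda$ through Laurent polynomials in $q^\lambda$. An identity between such
polynomials which holds for $\lambda\in\mathbb Z_+$ holds identically (compare
\cite{SSV}). So we obtain modules and morphisms (\ref{mult}) for all
$\lambda\in\CC$, with $t^{-\lambda}$ and $y^\lambda$ treated as symbols. The first
morphism is still bijective and the second is still onto, since $\lambda$ enters
them only through the non-zero factors in
$y^\lambda g^*=q^{-2\lambda\deg g}g^*y^\lambda$.

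\begin{corollary}\label{Jstable}
$J$ is a $U$-submodule of $\PP$. The $m^2$-dimensional space $\rr$ consists of
$U_q\mathfrak{sl}_n$-invariants, and it is the $\Uk$-module generated by $r^{mm}$.
\end{corollary}

{\bf Proof.} Use (\ref{mult}) with $\lambda=0$. The element $r^{mm}$ is the
product of the first row of $\mathbf w$ and its adjoint. It remains to recall that
a tensor product of two simple finite dimensional modules is generated by the
tensor product of a lowest and a highest weight vector. \fin

\section{The ideal of the Shilov boundary}\label{shilov}

Since $(v_{ij})$ is unitary, $J\subset\mathrm{Ker}\,\rho$. Our purpose is to prove
the opposite inclusion. For $m=n$ it goes back to \cite{V}. A presentation of the
$C^*$-completion of the quantum Stiefel algebra is given in \cite{Sa}, but we need
the algebraic statement.

\begin{lemma}\label{twosided}
$J$ is a two-sided ideal. Every $U_q\mathfrak{gl}_n$-invariant element of $\PP$ is
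congruent to a scalar modulo $J$.
\end{lemma}

{\bf Proof.} Let $s=\sum_bz_b^m(z_b^m)^*$. For $\alpha<m$, (\ref{z4}) gives
$$sz_a^\alpha=\sum_{b\ne a}z_b^mz_a^\alpha(z_b^m)^*+qz_a^mz_a^\alpha(z_a^m)^*
+(q-q^{-1})\sum_{b>a}z_a^mz_b^\alpha(z_b^m)^*,$$
which equals $z_a^\alpha s$ by (\ref{z1})--(\ref{z3}). In the same way
$sz_a^m=q^2z_a^ms+(1-q^2)z_a^m$. Thus
$r^{mm}z_a^\alpha=q^{2\delta_{\alpha m}}z_a^\alpha r^{mm}$. The set of $r\in\rr$
with $r\PP_{1,0}\subset\PP_{1,0}\rr$ is a $\Uk$-submodule, because
\begin{equation}\label{move}
(\xi f)g=\sum\xi_{(1)}\bigl(f\cdot S(\xi_{(2)})g\bigr)
\end{equation}
in any module algebra. By corollary \ref{Jstable} this set is all of $\rr$. Hence
$\rr\PP_+\subset\PP_+\rr$ and, taking adjoints, $\PP_-\rr\subset\rr\PP_-$.
Therefore $\PP\rr\PP=J$.

The invariants are sums of invariants in the spaces $\PP_{k,k}$. For
$\mathbf a=(a_1,\dots,a_k)$ and $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)$ write
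$z_{\mathbf a}^{\boldsymbol\alpha}=z_{a_1}^{\alpha_1}\cdots z_{a_k}^{\alpha_k}$. By
complete reducibility, the invariants of $\PP_{k,k}$ are spanned by the sums
$$\sum_{\mathbf a,\mathbf b}h_{\mathbf a\mathbf b}\,
z_{\mathbf a}^{\boldsymbol\alpha}(z_{\mathbf b}^{\boldsymbol\beta})^*,$$
where $h$ is an endomorphism of the $U_q\mathfrak{gl}_n$-module
$(\CC^n)^{\otimes k}$. These endomorphisms are generated by the braidings of
adjacent factors \cite{Ji}. The relations (\ref{z1})--(\ref{z3}) say that a
braiding applied to the lower indices can be transferred to the upper ones. So it
suffices to take $h=1$. Summing successively over $a_k,a_{k-1},\dots,a_1$, we then
get a scalar modulo $J$. \fin

Let $\PP''_+$ be the subalgebra of $\PP_+$ generated by the first $m$ columns, and
$d\in\PP''_+$ their quantum determinant. Let $\PP'=\PP'_+\PP'_-$ be the
$*$-subalgebra generated by the remaining columns. By (\ref{z4}) it is
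$\mathrm{Pol}(\mathrm{Mat}_{m,n-m})_q$, or $\CC$ if $m=n$. The relations are
symmetric in rows and columns, so the results of \cite{SSV} apply to $\PP'$ also
when $n-m<m$.

\begin{lemma}\label{inj}
$\rho$ is injective on $\PP_+\PP'_-=\PP''_+\PP'$.
\end{lemma}

{\bf Proof.} Up to a scalar, $D=\rho(d)$ is the lower left $m\times m$ minor of
$(v_{ij})$. Up to an invertible central factor, $D^*$ is the complementary upper
right minor. Both quasi-commute with all the $v_{ij}$, and for $i>n-m$, $a>m$ one
has $Dv_{ia}=qv_{ia}D$ and $D^*v_{ia}=qv_{ia}D^*$ \cite{NYM}. Hence
$$DD^*\rho(z_a^\alpha)^*=q^{-2}\rho(z_a^\alpha)^*DD^*,\qquad a>m.$$

We now argue as in \cite{SSV}. Take a state of the $C^*$-completion of
$\CC[U_n]_q$ whose value at $DD^*$ is $\|DD^*\|>0$. Its GNS vector is an
eigenvector of $DD^*$ with eigenvalue $\|DD^*\|$. It is annihilated by the
$\rho(z_a^\alpha)^*$ with $a>m$, since otherwise we would get a larger eigenvalue.
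So under $\rho(\PP')$ it generates the Fock representation of $\PP'$. That
representation is faithful, hence $\rho$ is injective on $\PP'$.

Consider the Hopf algebra $G=\PP''_+[d^{-1}]=\CC[GL_m]_q$. The restriction of
$\rho$ to $\PP''_+$ extends to a homomorphism from $G$ to the localization
$\CC[U_n]_q[D^{-1}]$ of the domain $\CC[U_n]_q$. Right translation by the subgroup
$\mathrm{diag}(GL_m,1)$ is a coaction of $G$ on $\CC[U_n]_q$. It fixes
$\rho(\PP')$, and for $f\in\PP''_+$ it sends $\rho(f)$ to
$\sum\rho(f_{(1)})\otimes f_{(2)}$.

Suppose that $\sum_i\rho(f_i)\rho(p_i)=0$, with $f_i\in\PP''_+$ and $p_i\in\PP'$.
Apply the coaction twice, and then the map
$a\otimes g\otimes g'\mapsto\rho(S^{-1}g)\,a\otimes g'$. The result is
$\sum_i\rho(p_i)\otimes f_i=0$. Hence $\sum_if_ip_i=0$. \fin

\begin{lemma}\label{elim}
For every $p\in\PP$ one has $d^kp\in\PP_+\PP'_-+J$ for all large $k$.
\end{lemma}

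{\bf Proof.} Modulo $\rr$, the element $\sum_{a\le m}z_a^\alpha(z_a^\beta)^*$ is a
scalar minus $\sum_{a>m}z_a^\alpha(z_a^\beta)^*$. Multiply on the left by the
quantum cofactors of the first $m$ columns and sum over $\alpha$. By Cramer's rule
\begin{equation}\label{cramer}
d\,(z_b^\beta)^*\in\PP_++\sum_{a>m}\PP_+(z_a^\beta)^*+\PP_+\rr,\qquad b\le m.
\end{equation}
Let $f\in\PP_+$ and $g\in\PP_-$ be monomials, and suppose that $g$ has $l\ge1$
letters from the first $m$ columns. Reordering in $\PP_-$ preserves $l$, so we may
assume that $g$ begins with such a letter. Since $d$ quasi-commutes with $f$,
(\ref{cramer}) shows that modulo $J$ the element $dfg$ is a combination of similar
products with $l-1$ in place of $l$. The lemma follows by induction on $l$. \fin

{\bf Proof} of proposition \ref{ideal}. The kernel of $\rho$ is a sum of finite
dimensional $U_q\mathfrak{gl}_n$-submodules. Let $M$ be one of them. By lemmas
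\ref{inj} and \ref{elim}, $d^kM\subset J$ for some $k$. Thus
$$X=\{f\in\PP_{km,0}\mid fM\subset J\}$$
is non-zero, and by (\ref{move}) it is a $U_q\mathfrak{gl}_n$-submodule. Choose an
orthonormal weight basis $\{f_j\}$ of the unitary module $X\subset\HH$. The sum
$\sum_jc_jf_j^*f_j$ is invariant, where the $c_j>0$ are the weights of the quantum
trace. By lemma \ref{twosided} it is congruent to a scalar $c$ modulo $J$. Since
$\rho(f_j)\ne0$, applying $\rho$ gives $c>0$. Finally,
$cM\subset\sum_jf_j^*f_jM+J\subset J$. \fin

\section{Tensor products of generalized Verma modules}\label{verma}

Let $U_q\mathfrak q^-$ be the Hopf subalgebra generated by $\Uk$ and $F_n$, and
$U_q\mathfrak q^+$ the one generated by $\Uk$ and $E_n$. For finite dimensional
weight $\Uk$-modules $X$ and $Y$ put
$$N_+(X)=U\otimes_{U_q\mathfrak q^-}X,\qquad N_-(Y)=U\otimes_{U_q\mathfrak q^+}Y,$$
where $F_nX=0$ and $E_nY=0$. The following fact is standard.

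\begin{lemma}\label{tensor}
The natural morphism $U\otimes_{\Uk}(X\otimes Y)\to N_+(X)\otimes N_-(Y)$ is an
isomorphism.
\end{lemma}

{\bf Proof.} By the Poincar\'e--Birkhoff--Witt theorem,
$N_-(Y)\simeq U_q\mathfrak q^-\otimes_{\Uk}Y$ as a $U_q\mathfrak q^-$-module. Two
applications of the tensor identity for induced modules give
$$N_+(X)\otimes N_-(Y)\simeq U\otimes_{U_q\mathfrak q^-}\bigl(X\otimes N_-(Y)\bigr)
\simeq U\otimes_{\Uk}(X\otimes Y).\eqno\square$$

Let $X^0_\lambda=\CC t^{-\lambda}$, and let $X^1_\lambda$ be the span of the rows
of $t^{-\lambda}\mathbf w$. Denote by $\overline X{}^\delta_\lambda$ the
corresponding subspace of $\overline L{}^\delta_\lambda$.

\begin{lemma}\label{irr}
If $\lambda$ is regular, then $L^\delta_\lambda\simeq N_+(X^\delta_\lambda)$ and
$\overline L{}^\delta_\lambda\simeq N_-(\overline X{}^\delta_\lambda)$ for
$\delta=0,1$.
\end{lemma}

{\bf Proof.} By lemma \ref{tw}, $X=X^\delta_\lambda$ is a simple $\Uk$-module
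annihilated by $F_n$, with lowest weight
$$\mu=-\lambda(\epsilon_{n+1}+\dots+\epsilon_N)-\delta\epsilon_{n+1}.$$
So there is a morphism $N_+(X)\to L^\delta_\lambda$ which is the identity on $X$.
Grade both modules so that $X$ has degree $0$ and $E_n$ has degree $1$. Their
components of degree $k$ both have dimension $\dim X\cdot\binom{mn+k-1}k$. Hence it
is enough to show that $N_+(X)$ is simple.

A proper non-zero submodule would contain a weight vector of degree $k>0$
annihilated by all the $F_i$. Let $\mu'$ be its weight. The numbers
$\mu'_1\le\dots\le\mu'_n$ are integers with sum $k$, so $\mu'_n\ge1$.

Regard $N_+(X)$ as a $U_q\mathfrak{gl}_N$-module. That algebra has central
elements which act on a module with lowest weight $\mu$ by the elementary symmetric
functions of the numbers $q^{2(\mu_i+i)}$, $i=1,\dots,N$ \cite{NUW}. These numbers
therefore agree, up to order, for $\mu$ and $\mu'$. In particular
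$$q^{2(\mu'_n+n)}\in\{q^2,\dots,q^{2n}\}\cup\{q^{2(N-\lambda-j)}\mid0\le j\le m\}.$$
The first set is excluded because $\mu'_n\ge1$. The second gives
$q^{2\lambda}=q^{2(m-j-\mu'_n)}$, which contradicts regularity.

The statement about $\overline L{}^\delta_\lambda$ follows from (\ref{star}) and the
statement about $L^\delta_{\bar\lambda}$, since $\bar\lambda$ is regular too. \fin

Lemmas \ref{tensor} and \ref{irr}, together with (\ref{mult}), give

\begin{proposition}\label{cyclic}
Let $\lambda$ be regular.\\
i) The morphism $U\otimes_{\Uk}\CC\to\PP y^\lambda$, $1\otimes1\mapsto y^\lambda$,
is an isomorphism.\\
ii) The $U$-module $Jy^\lambda$ is generated by $\rr\,y^\lambda$.
\end{proposition}

\section{A proof of theorems \ref{main} and \ref{lambda}}\label{proof}

Let $\DD$ be the direct sum of the dual spaces of the $\PP_{k,l}$, with the action
$(\xi\ell)(u)=\ell(S^{-1}(\xi)u)$. Its full dual is $\PH$. The modules $\PP_+$ and
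$\PP_-$ are the graded duals of $N_-(\CC)$ and $N_+(\CC)$, and multiplication
$\PP_+\otimes\PP_-\to\PP$ is an isomorphism of $U$-modules \cite{SV,SSV}. By lemma
\ref{tensor},
\begin{equation}\label{D}
\DD\simeq N_+(\CC)\otimes N_-(\CC)\simeq U\otimes_{\Uk}\CC,
\end{equation}
and $\omega$ corresponds to $1\otimes1$. So for every $\lambda$ there is a unique
morphism of $U$-modules
$$\Theta_\lambda:\DD\to\PP y^\lambda,\qquad\Theta_\lambda(\omega)=y^\lambda.$$
Define $\rho_\lambda:\PP y^\lambda\to\CS$ by $\rho_\lambda(py^\lambda)=\rho(p)$.
Then (\ref{Plambda}) says that $P_\lambda$ is the transpose of
$\rho_\lambda\Theta_\lambda$. In particular, $P_\lambda$ is well defined and
continuous.

Let $\mathfrak h_\lambda\subset\DD$ be the span of the $m^2$ functionals
$H^{\alpha\beta}+[\lambda][n-\lambda]\delta_{\alpha\beta}\,\omega$.

\begin{proposition}\label{key}
If $\lambda$ is regular, then $\Theta_\lambda$ is an isomorphism and
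$\Theta_\lambda(\mathfrak h_\lambda)=\rr\,y^\lambda$.
\end{proposition}

{\bf Proof.} The first assertion follows from (\ref{D}) and proposition
\ref{cyclic}. To prove the second, apply $F_nE_n$ to $y^\lambda$ and to $\omega$.
By lemma \ref{tw} and (\ref{star}),
$$E_ny^\lambda=-q^{1/2}[\lambda]\,zy^\lambda,\qquad
F_ny^\lambda=-q^{5/2}[\lambda]\,y^\lambda z^*.$$
Hence, by (\ref{act}),
$$F_nE_ny^\lambda=-q[\lambda]\,y^\lambda+q^{3-2\lambda}[\lambda]^2\,zz^*y^\lambda.$$

On the other hand, $S^{-1}(F_nE_n)=E_nF_n$. Put $c(u)=u_{nn}^{mm}$. By (\ref{star})
and (\ref{act}), the coefficient of $z^*$ in $F_nu$ is $q^{5/2}c(u)$. For any
series $u'$, the number $\omega(E_nu')$ is $q^{-3/2}$ times the coefficient of
$z^*$ in $u'$. Thus $F_nE_n\omega=qc$, and
\begin{equation}\label{c}
\Theta_\lambda(c)=-[\lambda]\,y^\lambda+q^{2-2\lambda}[\lambda]^2\,zz^*y^\lambda.
\end{equation}

Let $\pi$ be the projection onto the $U_q\mathfrak{sl}_n$-invariants along the
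other isotypic components. For fixed $\alpha,\beta$, the span of the
$z_a^\alpha(z_b^\beta)^*$ contains one invariant up to a scalar, namely
$\sum_az_a^\alpha(z_a^\beta)^*$. For $i<n$ one has
$$E_i\bigl(z_{i+1}^\alpha(z_i^\beta)^*\bigr)
=q^{-1/2}z_i^\alpha(z_i^\beta)^*-q^{-5/2}z_{i+1}^\alpha(z_{i+1}^\beta)^*,$$
and $\pi$ annihilates this element. It follows that
$$\pi\bigl(z_a^\alpha(z_b^\beta)^*\bigr)
=\delta_{ab}\frac{q^{2a-2}}{[n]}\sum_{j=1}^nz_j^\alpha(z_j^\beta)^*.$$
In particular, $\pi(c)=c\circ\pi=H^{mm}/[n]$ and
$\pi(zz^*)=q^{2n-2}(1-r^{mm})/[n]$. Apply $\pi$ to (\ref{c}) and use the identity
$[n]-q^{2n-2\lambda}[\lambda]=[n-\lambda]$. We obtain
\begin{equation}\label{Hr}
\Theta_\lambda\bigl(H^{mm}+[\lambda][n-\lambda]\,\omega\bigr)
=-q^{2n-2\lambda}[\lambda]^2\,r^{mm}y^\lambda.
\end{equation}
Here $[\lambda]\ne0$, since $\lambda$ is regular.

The functionals spanning $\mathfrak h_\lambda$ are the coordinates of the map
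$$u\longmapsto[n]\,\pi(u_{1,1})
+[\lambda][n-\lambda]\,\omega(u)\sum_{a,\alpha}z_a^\alpha(z_a^\alpha)^*,$$
where $u_{1,1}$ is the component of $u$ in $\PP_{1,1}$. This map is
$\Uk$-equivariant, because the last sum is the invariant element $-y_{1,1}$
\cite{SSV}. So $\mathfrak h_\lambda$ is a $\Uk$-module. By (\ref{Hr}) and corollary
\ref{Jstable}, its image contains $\rr\,y^\lambda$. Both spaces have dimension
$m^2$, so they coincide. \fin

{\bf Proof} of theorem \ref{lambda}. The map
$\rho_\lambda\Theta_\lambda:\DD\to\CS$ is onto. By propositions \ref{ideal},
\ref{cyclic} and \ref{key}, its kernel is
$$\Theta_\lambda^{-1}(Jy^\lambda)=\Theta_\lambda^{-1}\bigl(U(\rr\,y^\lambda)\bigr)
=U\mathfrak h_\lambda.$$
Therefore the transposed map $P_\lambda$ is injective, and its image is the
annihilator of $U\mathfrak h_\lambda$ in $\PH$. This annihilator is the space of
solutions of (\ref{hualambda}). \fin

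{\bf Proof} of proposition \ref{poisson} and theorem \ref{main}. The value
$\lambda=n$ is regular, and for it (\ref{hualambda}) becomes (\ref{hua}). In
particular, the constant series $1$ is a solution, so $1=P_n\psi$ for some $\psi$.
Since $1$ is $U$-invariant, so is the functional $I=\psi\circ\rho_n$ on $\PP y^n$.
Hence $\psi$ is $\Uk$-invariant, and $\psi(1)=1$. By lemma \ref{twosided}, the only
$U_q\mathfrak{gl}_n$-invariant functional on $\CS$ with this normalization is
$\nu$. We conclude that
\begin{equation}\label{I}
I(py^n)=\nu(\rho(p)),\qquad p\in\PP,
\end{equation}
is a $U$-invariant functional.

Let $\varphi=\rho(p)$, regarded as a distribution. By (\ref{Plambda}),
(\ref{move}) and the invariance of $I$,
\begin{equation}\label{char}
\omega(\xi P_n\varphi)=I\bigl(p\cdot S(\xi)y^n\bigr)=I\bigl((\xi p)y^n\bigr)
=\nu(\xi\varphi),\qquad\xi\in U.
\end{equation}
By (\ref{D}), the functionals $u\mapsto\omega(\xi u)$ separate the points of $\PH$.
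So (\ref{char}) shows that $P_n$ restricts to a morphism of $U$-modules
$\CS\to\PH$ with $P_n1=1$.

Conversely, let $P$ be any such morphism. Then $\omega\circ P$ is $\Uk$-invariant
and normalized, hence equals $\nu$. Thus $P$ satisfies (\ref{char}), and $P=P_n$.
This proves proposition \ref{poisson}, and theorem \ref{main} is the case
$\lambda=n$ of theorem \ref{lambda}. \fin

{\sc Remark.} On the submodule $\PP_+$ the functionals $\omega$ and $\nu\circ\rho$
coincide, since both vanish in positive degrees. So (\ref{char}) gives
\begin{equation}\label{hol}
P\rho(f)=f,\qquad f\in\PP_+.
\end{equation}

\section{Bounded and positive solutions}\label{fock}

By lemma \ref{inj}, the form $\nu(\rho(g^*f))$ is positive definite on $\PP_+$.
Choose a homogeneous basis $\{e_i\}$ of $\PP_+$ which is orthonormal for this form.

\begin{lemma}\label{kernel}
For $\varphi\in\CS$ one has in $\PH$
\begin{equation}\label{ker}
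P\varphi=\sum_{i,j}\nu\bigl(\rho(e_j)^*\varphi\,\rho(e_i)\bigr)\;e_j\,y^n\,e_i^*.
\end{equation}
\end{lemma}

{\bf Proof.} Write $L=L^0_n$ and $\overline L=\overline L{}^0_n$. Elements of
degree zero commute with $t$, and $\nu\circ\rho$ vanishes in the other degrees.
Hence (\ref{I}) gives
$$I\bigl((gt^{-n})^*\,p\,ft^{-n}\bigr)=\nu(\rho(g^*pf)),\qquad f,g\in\PP_+,\ p\in\PP.$$
The left hand side is a $U$-invariant functional on
$\overline L\otimes\CS\otimes L$.

For $p=1$ we get an invariant pairing of $\overline L$ with $L$, in which
$\{(e_it^{-n})^*\}$ and $\{e_it^{-n}\}$ are dual bases. It follows that the formal
sum $\sum_ie_it^{-n}\otimes(e_it^{-n})^*$ is invariant. It also follows that the
Toeplitz map
$$\CS\otimes L\to L,\qquad\varphi\otimes ft^{-n}\mapsto
\sum_j\nu\bigl(\rho(e_j)^*\varphi\,\rho(f)\bigr)\,e_jt^{-n},$$
is a morphism of $U$-modules. Apply it to $\varphi$ and the first factor of the
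invariant sum, and then multiply the two factors. This gives the right hand side of
(\ref{ker}), which converges in $\PH$. So that side is a morphism of $U$-modules
$\CS\to\PH$. Its constant term is $\nu(\varphi)$, hence it equals $P$ by
(\ref{char}). \fin

In particular $\sum_ie_iy^ne_i^*=1$. The element $y$ acts on $\HH_k$ as $q^{2k}$.
Therefore
$$W:\overline\HH\to L^2\otimes\overline\HH,\qquad
Wf=\sum_i\rho(e_i)\otimes y^{n/2}e_i^*f,$$
is an isometry on the completed Fock space $\overline\HH$. Isometries of this form
are standard in dilation theory \cite{AEM}. Lemma \ref{kernel} now reads
\begin{equation}\label{dil}
P\varphi=W^*(\varphi\otimes1)W.
\end{equation}
The matrix elements of both sides are weak$^*$ continuous in $\varphi$. So
(\ref{dil}) holds for all $\varphi\in L^\infty(\Sigma)_q$, and $P$ is a unital
completely positive map $L^\infty(\Sigma)_q\to B(\overline\HH)$.

\begin{lemma}\label{inverse}
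There is a unital completely positive map $b:B(\overline\HH)\to B(L^2)$ such that
$bP\varphi=\varphi$ for all $\varphi\in\CS$.
\end{lemma}

{\bf Proof.} For $m=n$ the homomorphism $\rho$ is contractive for the Fock norm
\cite{BGT}; in fact every bounded $*$-representation is \cite{G}. For $m<n$,
restrict the Fock representation of $\mathrm{Pol}(\mathrm{Mat}_{n,n})_q$ to the
subalgebra $\PP$ of the last $m$ rows. The restriction is graded by $\mathbb Z_+$,
with finite dimensional components. Hence it is generated by the vectors
annihilated by all the $(z_a^\alpha)^*\in\PP$, and is a multiple of the Fock
representation of $\PP$. So $\rho$ is contractive in this case too.

Thus $\rho$ extends to the norm closure of $\PP$ in $B(\overline\HH)$. By Arveson's
theorem \cite{Ar} it extends further to a unital completely positive map $b$.

Put $\Phi=bP$. By (\ref{hol}), $\Phi$ fixes $\rho(\PP_+)$, and hence also
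$\rho(\PP_-)$. For $i>n-m$ the operators $\Phi(v_{ia}v_{ia}^*)-v_{ia}v_{ia}^*$ are
non-negative by the Schwarz inequality. Their sum over $a$ is zero, so they all
vanish. By Choi's theorem \cite{Ch}, $\Phi(v_{ia}\varphi)=v_{ia}\Phi(\varphi)$ for
all $\varphi$. Since $\CS=\rho(\PP_+)\rho(\PP_-)$, the lemma follows. \fin

{\bf Proof} of theorem \ref{bounded}. The $U_q\mathfrak{gl}_n$-isotypic components
of $\CS$ are finite dimensional. The pairing $\nu(\varphi\varphi')$ identifies
$\CS'$ with their direct product, so a distribution is a formal Fourier series.

A state $\theta$ of $\CC[U_n]_q$ acts on every comodule by
$R_\theta=(\mathrm{id}\otimes\theta)\circ(\text{coaction})$. It acts componentwise
on $\CS'$ and on $\PH$. Since $P$ is equivariant and continuous,
$R_\theta P=PR_\theta$. The spaces $\HH_k$ are unitary comodules, and the action of
$\PP$ on $\HH$ is equivariant. So, if $\mathcal V$ is the unitary corepresentation
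on $\bigoplus_k\HH_k$, then
$$R_\theta u=(\mathrm{id}\otimes\theta)\bigl(\mathcal V(u\otimes1)\mathcal V^*\bigr)$$
as forms on $\HH$. Thus $R_\theta$ preserves positivity and is completely
contractive on bounded series.

The quantum unitary group is coamenable \cite{Ba}. Hence its counit is the
pointwise limit of states $\theta_k=\nu(g_k^*\,\cdot\,g_k)$ with
$g_k\in\CC[U_n]_q$. Each $\theta_k$ vanishes on all but finitely many isotypic
components.

Let $u$ be a solution of (\ref{hua}). By theorem \ref{main}, $u=P\psi$ for a unique
$\psi\in\CS'$. The elements $\varphi_k=R_{\theta_k}\psi$ belong to $\CS$ and
converge to $\psi$ in $\CS'$. By lemma \ref{inverse},
$$\varphi_k=bP\varphi_k=b(R_{\theta_k}u).$$

If $u$ is bounded, then $\|\varphi_k\|\le\|u\|$. Any weak$^*$ limit point of the
$\varphi_k$ defines the distribution $\psi$. Hence $\psi\in L^\infty(\Sigma)_q$ and
$\|\psi\|\le\|u\|$. The same argument applies to matrices of solutions. Together
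with (\ref{dil}) this proves i).

If $u$ is positive, then all the $\varphi_k$ are non-negative. Conversely, if
$\psi$ is a limit of non-negative elements of $\CS$, then $P\psi$ is positive by
(\ref{dil}) and the continuity of $P$. This proves ii). \fin

\end{document}
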